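# A characterization of sparse domination for multi-sublinear operators on spaces with a ball-basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Ibañez-Firnkorn, Rivera-Ríos, Xue and Yabuta proved a local sparse bound for multilinear bounded oscillation operators on measure spaces with a ball-basis. We replace their hypotheses by a necessary and sufficient condition: a multi-sublinear operator admits pointwise sparse domination if and only if it and a suitable grand maximal truncation are of weak type. This is also equivalent to a sparse form bound. It implies a global bound for commutators of every order. No doubling is assumed. We also remove the Besicovitch hypothesis from the sharp weighted estimate, and determine the pointwise sparse bounds for singular integrals with bounded rough kernels.

## 1. Introduction

### 1.1. Setting

Let $(X,\mu)$ be a measure space, and write $|E|$ for the (outer) measure of $E$. A *ball-basis* [K1] is a family $\mathfrak B$ of measurable sets, called balls, with the following properties.

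- **(B1)** $0<|B|<\infty$ for every ball $B$.
- **(B2)** Any two points lie in a common ball.
- **(B3)** For every measurable $E$ and $\varepsilon>0$ there are countably many balls $B_k$ with $|E\triangle\bigcup B_k|<\varepsilon$.
- **(B4)** Every ball $B$ has a *hull* $B^*\in\mathfrak B$ with $|B^*|\le K|B|$, which contains every ball that meets $B$ and has measure at most $2|B|$.

We may assume $K\ge2$. Examples include cubes in $\mathbb R^d$ and non-doubling martingale bases.

Fix $r_1,\dots,r_m\in[1,\infty)$ and put $1/r=\sum_i1/r_i$. Write
$$\langle f\rangle_{R,q}=\Big(\frac1{|R|}\int_R|f|^q\Big)^{1/q},\qquad a_R(\vec f)=\prod_{i}\langle f_i\rangle_{R,r_i},\qquad \|\vec f\|=\prod_i\|f_i\|_{r_i}.$$
A family $\mathcal S$ of balls is *$\eta$-sparse* if there are disjoint measurable sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge\eta|R|$. Set $\mathcal A_{\mathcal S}\vec f=\sum_{R\in\mathcal S}a_R(\vec f)1_R$.

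Let $\mathscr X_i\subset L^{r_i}$ be subspaces stable under multiplication by $L^\infty$. Let $T$ map $\prod\mathscr X_i$ to strongly measurable functions with values in a Banach space, whose norm is also written $|\cdot|$. We call $T$ *$m$-sublinear* if in each variable, almost everywhere,
$$|T(\dots,cf,\dots)|=|c|\,|T(\dots,f,\dots)|,$$
$$|T(\dots,f+g,\dots)-T(\dots,f,\dots)|\le|T(\dots,g,\dots)|.$$
This covers Banach-valued multilinear operators and absolute values of real multi-sublinear operators.

We say that $T$ is of *weak type* if $|\{|T\vec f|>t\}|\le(C\|\vec f\|/t)^r$ for all $\vec f$ and $t>0$. We say that $T$ has an *$(\vec r,s)$ form bound* if, for some $\eta$ and $C_T$,
$$\int|T\vec f|\,g\le C_T\sup_{\mathcal S\ \eta\text{-sparse}}\ \sum_{R\in\mathcal S}|R|\,a_R(\vec f)\,\langle g\rangle_{R,s}$$
for all $\vec f$ and all measurable $g\ge0$. By monotone convergence, it suffices to test bounded $g$ supported in a ball.

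### 1.2. Previous results

The main theorem of [CIRXY, Theorem 1.5] assumes that $r_1=\dots=r_m$, that $T$ is of weak type, and that the following two conditions hold.

- **(T1)** For each ball $B_0$ with $B_0^*\ne X$ there is a ball $B\supsetneq B_0$ such that $|T(\vec f1_{B^*})-T(\vec f1_{B_0^*})|\le C_1a_{B^*}(\vec f)$ on $B_0$.
- **(T2)** For each ball $B$, the oscillation of $T\vec f-T(\vec f1_{B^*})$ on $B$ is at most $C_2\prod_i\sup_{R\supset B}\langle f_i\rangle_{R,r_i}$.

It bounds $T\vec f$ by two sparse operators on any ball that carries half of each integral $\int|f_i|^{r_i}$. It also treats commutators of order at most one in each variable.

The case $m=1$ is due to Karagulyan [K1], who later obtained one sparse family and fractional averages [K2]. Cen and Song [CS] state a multilinear fractional version with higher-order commutators (see Remark 3). In $\mathbb R^d$ and in spaces of homogeneous type, the standard criteria use Lerner's grand maximal truncation and its variants [L1, LO, LLO]. All these results give sufficient conditions. The sharp weighted bounds on general ball-bases in [K1], [CIRXY, Theorem 1.9] and [CS, §8.1] also assume a Besicovitch covering condition.

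In the converse direction, Laukkarinen and Lorist [LL] recently proved that a sparse bound for a bilinear form on $\mathbb R^d$ implies a convex body bound, and hence form bounds for commutators. Their proof contains a local estimate for truncations. That estimate is a linear Euclidean precursor of the implication (iii)⇒(i) below, and we use their randomization idea.

### 1.3. Main results

Say that a ball *escapes from* $B$ if it meets both $B$ and $X\setminus B^*$. Put
$$\rho(B)=\inf\{|R|:\ R\text{ escapes from }B\},$$
with $\rho(B)=\infty$ if $B^*=X$. If $B^*\neq X$, fix any ball $\widehat B$ with
$$B^*\subset\widehat B,\qquad \rho(B)\le|\widehat B|\le K^3\rho(B).$$
Such a ball exists (see §2). It plays the role of the parent of $B$. Define
$$\mathcal M_T\vec f(x)=\sup_{B:\ B^*\ne X,\ x\in\widehat B}\ \|T\vec f-T(\vec f1_{B^*})\|_{L^\infty(B)}.$$
For cubes one can take $\widehat B=B^*=5B$, which gives a version of Lerner's operator. Without doubling, $\widehat B$ may be arbitrarily larger than $B$.

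**Theorem A.** *For an $m$-sublinear operator $T$ on a space with a ball-basis, the following are equivalent.*

(i) *$T$ and $\mathcal M_T$ are of weak type.*

(ii) *There are $C,\eta>0$ such that every $\vec f$ has an $\eta$-sparse family $\mathcal S$ with $|T\vec f|\le C\mathcal A_{\mathcal S}\vec f$ a.e. on $X$.*

(iii) *$T$ has an $(\vec r,1)$ form bound.*

(iv) *For every $n$ and all subspaces $V_i\subset\mathscr X_i$ of dimension at most $n$, there is one $\eta_0$-sparse family $\mathcal S$ such that, for a.e. $x\in X$,*
$$|T\vec h(x)|+\mathcal M_T\vec h(x)\le C_n\,\mathcal A_{\mathcal S}\vec h(x)\qquad\text{for all }\vec h\in V:=V_1\times\dots\times V_m.$$

*Here $\eta_0=(4K^9)^{-1}$. The constants in the four statements control one another linearly, with factors depending only on $K,m,\vec r,\eta,n$.*

In (iv) we use representatives for which $\vec h\mapsto T\vec h(x)$ is continuous on $V$. To obtain them, first choose representatives for tuples with rational coordinates. By sublinearity these depend on $\vec h$ in a locally Lipschitz way outside one null set, so they extend by continuity.

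There is a counterpart for form bounds with $s>1$.

**Theorem B.** *Let $1<s<\infty$ and $1/r+1/s>1$. An $m$-sublinear $T$ has an $(\vec r,s)$ form bound if and only if the following holds. For every $V$ as in* (iv) *there are an $\eta_0$-sparse family $\mathcal S$ and functions $u_R\ge0$, supported in $R$ and with $\langle u_R\rangle_{R,s'}\le1$, such that for a.e. $x$,*
$$|T\vec h(x)|\le C_n\sum_{R\in\mathcal S}a_R(\vec h)\,u_R(x)\qquad\text{for all }\vec h\in V.$$
*The family $\mathcal S$ can be chosen independently of $T$.*

For measurable functions $b_i$ and $\alpha\in\mathbb N_0^m$, define the commutator
$$T^\alpha_{\vec b}\vec f(x)=T\big((b_1(x)-b_1)^{\alpha_1}f_1,\dots,(b_m(x)-b_m)^{\alpha_m}f_m\big)(x).$$
It makes sense when $b_i^kf_i\in\mathscr X_i$ for $0\le k\le\alpha_i$.

**Corollary C.** *Weak type of $T$ together with* (T1) *and* (T2) *implies* (i). *For every $m$-sublinear $T$ satisfying* (i), *and all $\alpha,\vec b,\vec f$ as above, there is an $\eta_0$-sparse family such that a.e. on $X$,*
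$$|T^\alpha_{\vec b}\vec f(x)|\le C_\alpha\sum_{R\in\mathcal S}\prod_{i}\big\langle(b_i(x)-b_i)^{\alpha_i}f_i\big\rangle_{R,r_i}1_R(x).$$
*Under the form bound of Theorem B, the same holds with $u_R$ in place of $1_R$.*

Taking $\alpha\in\{0,1\}^m$ and adding and subtracting the means of the $b_i$ recovers the bounds of [CIRXY, Theorem 1.5], with a different sparseness constant. They now hold on all of $X$, with one family, and under a necessary hypothesis.

For the weighted result let $r_i<p_i<\infty$ and $1/p=\sum1/p_i$. Given weights $w_i$, put $w=\prod w_i^{p/p_i}$, $\sigma_i=w_i^{r_i/(r_i-p_i)}$ and
$$[\vec w]=\sup_R\ \langle w\rangle_{R,1}^{1/p}\prod_i\langle\sigma_i\rangle_{R,1}^{1/r_i-1/p_i}.$$

**Corollary D.** *On every ball-basis, with no Besicovitch condition, an operator satisfying the conditions of Theorem A obeys*
$$\|T\vec f\|_{L^p(w)}\le C\,[\vec w]^{\max\{p,\,(p_1/r_1)',\dots,(p_m/r_m)'\}}\prod_i\|f_i\|_{L^{p_i}(w_i)}.$$
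*In particular, for $m=r_1=1$ the linear $A_2$ bound holds.*

Finally, let $d\ge2$ and $T_\Omega f=\mathrm{p.v.}\,\frac{\Omega(y/|y|)}{|y|^d}*f$, where $\Omega\in L^\infty(S^{d-1})$ has mean zero.

**Corollary E.** *For $1<r\le2$ and $f\in L_c^\infty(\mathbb R^d)$ there is an $\eta_0$-sparse family of cubes with*
$$|T_\Omega f|+\mathcal M_{T_\Omega}f\le C_d\,r'\|\Omega\|_\infty\sum_{Q\in\mathcal S}\langle f\rangle_{Q,r}1_Q\quad\text{a.e.}$$
*The order $r'$ is optimal over $\|\Omega\|_\infty\le1$. There is a continuous $\Omega$ for which $T_\Omega$ has no $(1,1)$ form bound and $\mathcal M_{T_\Omega}$ is not of weak type $(1,1)$.*

The last two assertions answer questions raised in [CCDO, §1.2] and [L2, §1].

**Remarks.**

1. Condition (T2) is not necessary. If $H$ is the Hilbert transform, then $1_{(0,\infty)}H$ satisfies (ii). It violates (T2) for $B=(-1,1)$ and $f=1_{(5,N)}$ as $N\to\infty$.

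2. The ball $\widehat B$ cannot be replaced by $B$. Let $X$ have $N\ge3$ points, with counting measure. Let the balls be $X$ and the singletons, each its own hull. The cyclic shift and its usual grand maximal truncation are contractions on $L^1$. Testing on a point mass shows that (ii) with $r=1$ requires $C\ge N$.

3. The functions $u_R$ cannot be omitted. Use dyadic intervals in $[0,1)$ and $Tf(x)=\log(1/x)\int f$. This operator has a $(1,s)$ form bound for every $s>1$, but (ii) fails for $f=1_{[1/2,1)}$. It also satisfies the versions of (T1) and (T2) in [CS] in which suprema are replaced by means with finite exponents. Those versions therefore do not suffice for a pointwise bound.

Below, $\lesssim$ allows dependence on $K$, $m$, the exponents, $\eta$ and $n$.

## 2. A forest inside every ball-basis

**Lemma 2.1.**

(a) *If every finite disjoint subfamily of $\mathcal G\subset\mathfrak B$ has total measure at most $v$, then $|\bigcup\mathcal G|\le Kv$.*

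(b) *The union of the balls with $a_R(\vec f)>t$ has measure at most $K(\|\vec f\|/t)^r$.*

(c) *For a ball $B$ and $t\ge|B|$ there is a ball $B[t]$, with $|B[t]|\le K^2t$, containing every ball of measure at most $t$ that meets $B$.*

(d) *If $F$ is measurable, then a.e. $x\in F$ lies in a ball $R$ with $|R\cap F|>|R|/2$.*

*Proof.* These facts are standard; compare [K1].

(a) For $k=0,1,\dots$, consider the members of $\mathcal G$ with measure in $(2^{-k-1}v,2^{-k}v]$ that miss all balls already chosen. Choose a maximal disjoint family among them. The hulls of the chosen balls cover $\bigcup\mathcal G$.

(b) Such a ball satisfies $|R|<t^{-r}\prod_i(\int_R|f_i|^{r_i})^{r/r_i}$. Sum over a disjoint family, use Hölder's inequality, and apply (a).

(c) Among the balls in question choose $A$ with at least half the supremal measure. Then $B\subset A^*$, so all of them lie in $A^{**}$.

(d) Let $G$ be the set of points of $F$ where the assertion fails, and take balls $B_k$ as in (B3) for $F$. Each $B_k$ that meets $G$ satisfies $|B_k|\le2|B_k\setminus F|$. By (a), the union of these balls has measure at most $2K\varepsilon$. Hence $|G|\le(2K+1)\varepsilon$ for every $\varepsilon>0$. ∎

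By (B2) and (c), $\mu$ is σ-finite. If $B^*\ne X$, then $2|B|\le\rho(B)<\infty$. The ball $B[K\rho(B)]$ then contains $B^*$ and an escaping ball, so it can serve as $\widehat B$.

Put $\kappa=2K^9$. The next construction is inspired by Christ's dyadic cubes [Ch].

**Lemma 2.2.** *There is a countable family $\mathcal N$ of balls, called nodes, which is a forest under a partially defined parent map $\pi$. There are also balls $B_A\supset A$, for $A\in\mathcal N$, such that the following hold with $U_A:=B_A^*$.*

(a) *$|U_A|\le\kappa|A|$. If $\pi A$ exists, then*
$$U_A\subset B_{\pi A},\qquad 16|A|<|\pi A|\le\kappa\rho(B_A).$$

(b) *If two distinct nodes meet, one is an ancestor of the other.*

(c) *Every $x\in X$ has a totally ordered set of nodes $\gamma(x)$, closed under $\pi$, with $x\in B_A$ for all $A\in\gamma(x)$. For every ball $R\ni x$ there is $D\in\gamma(x)$ with $R\subset B_D$ and $|D|\le\kappa|R|$.*

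We write $A\prec D$ if $D$ is a strict ancestor of $A$.

*Proof.* Let $L=K^4\ge16$.

*Step 1: the nodes.* For each $k\in\mathbb Z$ choose a maximal disjoint family of balls with measure in $(2^{k-1},2^k]$. Let $\mathcal N_0$ be the countable union of these families. Every ball $R$ lies in $A^*$ for some $A\in\mathcal N_0$ with $|R|/2<|A|<2|R|$.

A fixed ball contains only finitely many members of $\mathcal N_0$ whose measure exceeds a given positive number. Together with Lemma 2.1(c), this proves each finiteness assertion below.

Say that $A,D\in\mathcal N_0$ *conflict* if $A^*\cap D^*\ne\emptyset$ and $L^{-1}\le|A|/|D|\le L$. Each ball conflicts with itself and with finitely many others. There is $\mathcal N\subset\mathcal N_0$ such that:

- no two distinct members of $\mathcal N$ conflict;
- each $A\in\mathcal N_0$ conflicts with some $D\in\mathcal N$ with $|D|\ge|A|$.

For a finite subfamily of $\mathcal N_0$, greedy selection in order of nonincreasing measure achieves this. In general, exhaust $\mathcal N_0$ by finite subfamilies and take a pointwise convergent subsequence of the indicators of the selections. Both properties pass to the limit, since each ball has finitely many conflicts.

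For $D\in\mathcal N$ put $D^\dagger=D^*[K|D|]$ and $H_D=(D^\dagger)^*$. Then $D^*\subset D^\dagger\subset H_D$ and $|H_D|\le L|D|$. The preceding properties give:
$$\text{every ball }R\text{ lies in some }D^\dagger,\ D\in\mathcal N,\text{ with }|R|/2<|D|<2L|R|.\tag{2.1}$$

*Step 2: parents.* A *candidate* for a node $A$ is a node $D$ with $|D|>L|A|$ and $D^\dagger\cap H_A\ne\emptyset$. Its *cost* is $|D|$ if $A\subset D^*$, and $L|D|$ otherwise. Only finitely many candidates have cost below a given bound. If candidates exist, let $\pi A$ be one of least cost.

Since $|H_A|<|\pi A|$, property (B4) gives $H_A\subset H_{\pi A}$. Applying (2.1), we also obtain:
$$\text{if a ball }R\text{ meets }H_A\text{ and }|R|\ge2L|A|,\text{ then }\pi A\text{ exists and }|\pi A|\le2L^2|R|.\tag{2.2}$$

*Step 3: proof of* (b). Let distinct nodes $A,D$ meet, with $|A|\le|D|$. They do not conflict, so $L|A|<|D|$.

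Suppose that $A'\succeq A$ and $L|A'|\le|D|$. The ball $H_{A'}\supset A$ meets $D$ and has measure at most $|D|$, so $H_{A'}\subset D^*$. As $A'$ and $D$ do not conflict, $|D|>L|A'|$. Thus $D$ is a candidate for $A'$, of cost $|D|$.

Let $P=\pi A'$. If $A'\not\subset P^*$, comparison of costs gives $L|P|\le|D|$. If $A'\subset P^*$, then $|P|\le|D|$ and $P^*$ meets $D^*$, so either $P=D$ or $L|P|<|D|$. Hence the argument can be repeated with $P$ unless $P=D$. Measures of ancestors grow geometrically, so we reach $D$.

*Step 4: proof of* (a). Put $B_A=H_A[2L|A|]$. Then $|U_A|\le2K^3L|A|\le\kappa|A|$. If $\pi A$ exists, then $|U_A|\le2L|\pi A|$ and $U_A$ meets $H_{\pi A}$. Therefore $U_A\subset B_{\pi A}$.

Let $R$ escape from $B_A$. Then $|R|>2|B_A|$, so $B_A\subsetneq R^*$. By the definition of $B_A$, we have $|R^*|>2L|A|$. Now (2.2) gives $|\pi A|\le2L^2K|R|=\kappa|R|$.

*Step 5: proof of* (c). For a ball $R\ni x$, consider the finite set
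$$\mathcal N_x(R)=\{D\in\mathcal N:\ x\in H_D,\ |R|/(2L)\le|D|\le2L^2|R|\}.$$
Each of its members satisfies $R\subset B_D$ and $|D|\le\kappa|R|$. By repeated use of (2.2), any node $A$ with $x\in H_A$ and $|A|\le2L^2|R|$ satisfies $A\preceq D$ for some $D\in\mathcal N_x(R)$.

Choose balls $R_k\ni x$ whose measures tend to $\inf_{R\ni x}|R|$. By (2.1), choose nodes $A_k$ with $x\in H_{A_k}$ and $|A_k|<2L|R_k|$. Let $\gamma_k=\{D:D\succeq A_k\}$. Along a subsequence, the indicators of $\gamma_k$ converge pointwise on $\mathcal N$ to the indicator of a set $\gamma(x)$.

This set is totally ordered and closed under $\pi$, and $x\in H_A\subset B_A$ for its members. For each $R\ni x$, the sets $\gamma_k$ eventually meet the finite set $\mathcal N_x(R)$. Hence so does $\gamma(x)$. ∎

## 3. The stopping construction

The following lemma adapts the stopping-time method of [La, L1] to the forest.

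**Lemma 3.1.** *There is $\varepsilon_0=\varepsilon_0(K)\in(0,1)$ with the following property. For each node $A$, let $F_A$ be a measurable set with $|F_A|\le\varepsilon_0|U_A|$. Then there are a family $\mathcal T\subset\mathcal N$ and, for each $A\in\mathcal T$, a family $\operatorname{ch}(A)\subset\mathcal T$ of strict descendants of $A$, such that:*

**(S1)** *There are disjoint sets $E_A\subset U_A$, $A\in\mathcal T$, with $|E_A|\ge\eta_0|U_A|$.*

**(S2)** *If $A'\in\operatorname{ch}(A)$ and a ball $R$ meets $B_{A'}$ with $|R|\ge\rho(B_{A'})$, then $R\not\subset F_A$.*

**(S3)** *For a.e. $x$, the set $\gamma(x)\cap\mathcal T$ is a finite or infinite sequence $A_0\prec A_1\prec\cdots$ with $A_{j-1}\in\operatorname{ch}(A_j)$ and $x\notin F_{A_0}$. For every ball $R\ni x$ there is $k$ with $R\subset B_{A_k}$ and $R\not\subset F_{A_k}$. In particular, $\bigcup_jB_{A_j}=X$.*

**(S4)** *Each $\operatorname{ch}(A)$ splits into at most $C(K)$ classes, in each of which the balls $U_{A'}$ are disjoint.*

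*Proof.* Put $\delta=(2K^3\kappa^2)^{-1}$ and $\varepsilon_0=\delta/(6K\kappa)$. Let $O_A$ be the union of the balls $R$ with $|R\cap F_A|>\delta|R|$. Lemma 2.1(b), applied to $1_{F_A}$, gives $|O_A|\le|A|/6$.

Call a node $D$ *$A$-bad* if $U_D^*\subset O_A$. Such a node has $|D|\le|A|/6$, so $A$ is not $A$-bad. We will use this observation:
$$\text{if a ball }R\text{ meets }B_D,\ \ |D|\le\kappa|R|,\ \text{ and }\ |R\cap F_A|>|R|/2,\ \text{ then }D\text{ is }A\text{-bad}.\tag{3.1}$$
Indeed, the ball $R[K\kappa^2|R|]$ contains $R\cup U_D^*$, and $F_A$ has density greater than $\delta$ in it.

In each tree of the forest choose a node. This node and its ancestors form the *spine* of the tree. Every node lies on or below a spine.

Let $\operatorname{ch}(A)$ consist of the maximal nodes among those $D\prec A$ that are $A$-bad or lie on a spine. These nodes are disjoint by Lemma 2.2(b), and at most one lies on a spine. Therefore
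$$\sum_{A'\in\operatorname{ch}(A)}|A'|\le\frac{|A|}6+\frac{|A|}{16}\le\frac{|A|}3.\tag{3.2}$$
By maximality, the parent of a member of $\operatorname{ch}(A)$ is not $A$-bad.

Let $\mathcal T$ be the smallest family that contains the spines and is closed under $\operatorname{ch}$. If $A'\prec A$ both belong to $\mathcal T$, then $A'$ is obtained from $A$ by iterating $\operatorname{ch}$. To see this, note that both are obtained by iteration from a sufficiently high spine node. The two resulting sequences consist of $A'$ and ancestors of $A'$. Each $\operatorname{ch}(\cdot)$ is an antichain, so the sequences agree until $A$ is reached.

*(S1).* Put $E_A=A\setminus\bigcup\{A'\in\mathcal T:A'\prec A\}$. These sets are disjoint by Lemma 2.2(b). By (3.2), $|E_A|\ge|A|/2\ge|U_A|/(2\kappa)=\eta_0|U_A|$.

*(S2).* Such a ball meets $B_{\pi A'}$ and satisfies $|\pi A'|\le\kappa|R|$. If $R\subset F_A$, then (3.1) makes $\pi A'$ $A$-bad, which is impossible.

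*(S3).* The set $\gamma(x)\cap\mathcal T$ is nonempty, because $\gamma(x)$ meets a spine. By (3.2), for each $A\in\mathcal T$ the sum of $|B_{A'}|$ over $A'\in\mathcal T$ with $A'\prec A$ is finite. The Borel–Cantelli lemma shows that $\gamma(x)\cap\mathcal T$ has a least element $A_0$ for a.e. $x$. It is then the sequence consisting of $A_0$ and its ancestors in $\mathcal T$, and $A_{j-1}\in\operatorname{ch}(A_j)$.

We claim that
$$x\in R\ \text{ and }\ |R\cap F_{A_j}|>|R|/2\quad\Longrightarrow\quad j\ge1\ \text{ and }\ R\subset B_{A_{j-1}}.\tag{3.3}$$
Take $D\in\gamma(x)$ as in Lemma 2.2(c). By (3.1) it is $A_j$-bad, so $|D|<|A_j|$ and $D\prec A_j$. Thus $D\preceq A'$ for some $A'\in\operatorname{ch}(A_j)$. This $A'$ belongs to $\gamma(x)\cap\mathcal T$, so $A'=A_{j-1}$. Since $R\subset B_D\subset B_{A'}$, the claim follows.

By (3.3) with $j=0$ and Lemma 2.1(d), applied to each of the countably many $F_A$, we have $x\notin F_{A_0}$ for a.e. $x$.

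Every ball $R\ni x$ lies in some $B_{A_k}$, by Lemma 2.2(c) and passage to a spine ancestor. For the least such $k$, (3.3) gives $R\not\subset F_{A_k}$. The last assertion of (S3) follows from (B2).

*(S4).* Give the spine member of $\operatorname{ch}(A)$, if there is one, its own class. Fix an $A$-bad $A''\in\operatorname{ch}(A)$ and put $P=\pi A''$. We count the $A$-bad $A'\in\operatorname{ch}(A)$ for which $U_{A'}$ meets $U_{A''}$ and $|U_{A'}|\ge|U_{A''}|$. For these, $U_{A''}\subset U_{A'}^*$.

If $U_{A'}^*=U_{A''}$, then $A'\subset U_{A''}$ and $|A'|\ge|U_{A''}|/\kappa$. By disjointness there are at most $\kappa$ such nodes.

Otherwise $U_{A'}^*$ escapes from $B_{A''}$, so $|P|\le\kappa|U_{A'}^*|\le K\kappa^2|A'|$. The ball $U_P^*$ meets $U_{A'}$. It is not contained in $U_{A'}^*$, because $P$ is not $A$-bad. Hence $|U_P^*|>2|U_{A'}|$, and $A'\subset U_P^{**}$. Since $|U_P^{**}|\le K^2\kappa|P|$, there are at most $K^3\kappa^3$ such nodes.

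The measures $|U_{A'}|$ are summable, so we can list the nodes in nonincreasing order of $|U_{A'}|$. Greedy colouring in this order proves (S4). ∎

By (S1), a given ball equals $U_A$ for at most $1/\eta_0$ nodes $A\in\mathcal T$. Thus, at the cost of a constant, sums over $\mathcal T$ can be replaced by sums over the $\eta_0$-sparse family $\mathcal S=\{U_A:A\in\mathcal T\}$.

## 4. From form bounds to weak type

**Lemma 4.1.** *Let $1\le s<\infty$ and $1/r+1/s>1$. Suppose that $\|\vec f\|\le\lambda v^{1/r}$ and $\|g\|_s\le v^{1/s}$. Let $\mathcal S$ be $\eta$-sparse, with $a_R(\vec f)\le\lambda$ for all $R\in\mathcal S$. If $s=1$, assume also that $\langle g\rangle_{R,1}\le1$ for all $R\in\mathcal S$. Then*
$$\sum_{R\in\mathcal S}|R|\,a_R(\vec f)\langle g\rangle_{R,s}\lesssim\lambda v.$$

*Proof.* Consider the balls of $\mathcal S$ with
$$2^{-j-1}\lambda<a_R(\vec f)\le2^{-j}\lambda,\qquad 2^{-k-1}<\langle g\rangle_{R,s}\le2^{-k},$$
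where $j\ge0$. By sparseness and Lemma 2.1(b), they contribute at most
$$\eta^{-1}K\lambda v\,2^{-j-k}\min\{2^{(j+1)r},2^{(k+1)s}\}.$$
Choose $\tau$ with $1-1/s<\tau<\min\{1,1/r\}$. The minimum is at most $2^{(j+1)r\tau+(k+1)s(1-\tau)}$, so the sum over $j,k\ge0$ converges. Terms with $k<0$ occur only when $s>1$, and they are summable using the second entry of the minimum. ∎

For a ball $B$, put
$$T_B\vec f=\sum_{i=1}^m\big|T(f_11_{B^*},\dots,f_{i-1}1_{B^*},\,f_i1_{X\setminus B^*},\,f_{i+1},\dots,f_m)\big|.$$
Changing one variable at a time gives $|T\vec f-T(\vec f1_{B^*})|\le T_B\vec f$. Hence
$$\mathcal M_T\vec f(x)\le\mathcal M_T^+\vec f(x):=\sup_{B:\ B^*\neq X,\ x\in\widehat B}\|T_B\vec f\|_{L^\infty(B)}.$$
Both $T_B$ and $\mathcal M_T^+$ are subadditive and absolutely homogeneous in each variable.

The next lemma removes the small balls from the sparse form. The random set $I$ in its proof is used as in [LL]. Additional random signs handle the other variables.

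**Lemma 4.2.** *Let $T$ have an $(\vec r,s)$ form bound. Let $B_j$, $j\in J$, be finitely many balls with disjoint hulls, and let $g_j\ge0$ be supported in $B_j$. Put $g_I=\sum_{j\in I}g_j$. Then*
$$\sum_{j\in J}\int T_{B_j}\vec f\ g_j\le4mC_T\sup_{I,\mathcal S}\sum_{R\in\mathcal S}|R|\,a_R(\vec f)\langle g_I\rangle_{R,s}.$$
*The supremum is over $I\subset J$ and $\eta$-sparse families $\mathcal S$ with the following property: each $R\in\mathcal S$ meets some $B_j$ with $j\in I$, and escapes from every such $B_j$ that it meets.*

*Proof.* Write $W_I=\bigcup_{j\in I}B_j^*$. Let $I$ be a uniformly random subset of $J$, and let $\epsilon_{l,j}$ be independent uniform signs, independent of $I$. Define
$$\phi_l=\sum_{j\in J}\epsilon_{l,j}1_{B_j^*},\qquad\psi_I=1_{X\setminus W_J}+2\cdot1_{W_{J\setminus I}}.$$
For every $j\in J$,
$$1_{B_j^*}=\mathbb E[\epsilon_{l,j}\phi_l],\qquad 1_{X\setminus B_j^*}=\mathbb E[2\cdot1_{\{j\in I\}}\psi_I].$$
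Fix $i$ and put $\vec h=(f_1\phi_1,\dots,f_{i-1}\phi_{i-1},f_i\psi_I,f_{i+1},\dots,f_m)$. This random tuple does not depend on $j$. By sublinearity in each variable, the $i$th term of $T_{B_j}\vec f$ is at most $2\,\mathbb E[1_{\{j\in I\}}|T\vec h|]$.

Multiply by $g_j$, integrate, and sum over $j$. The $i$th terms contribute at most $2\,\mathbb E\int|T\vec h|\,g_I$.

Apply the form bound to each outcome. We have $a_R(\vec h)\le2a_R(\vec f)$. Moreover $a_R(\vec h)=0$ if $R\subset W_I$, because $\psi_I$ vanishes there. Also $\langle g_I\rangle_{R,s}=0$ unless $R$ meets some $B_j$ with $j\in I$. So only balls of the stated kind contribute. Summing over $i$ finishes the proof. ∎

**Proposition 4.3.** *Let $T$ have an $(\vec r,s)$ form bound with $1/r+1/s>1$. Then $T$ is of weak type. If $s=1$, then $\mathcal M_T^+$ is also of weak type. Both constants are $\lesssim C_T$.*

*Proof.* Normalize $\|\vec f\|=1$ and fix $t>0$.

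*The operator $T$.* Let $E\subset\{|T\vec f|>t\}$ have measure $v\in(0,\infty)$, and put $\lambda=(2K/v)^{1/r}$. By Lemma 2.1(b), all balls with $a_R(\vec f)>\lambda$ lie in a measurable set $H$ with $|H|\le v/2$. Test the form bound with $g=1_{E\setminus H}$. Only balls with $a_R(\vec f)\le\lambda$ contribute, so Lemma 4.1 gives $tv/2\lesssim C_T\lambda v$. Thus $v\lesssim(C_T/t)^r$.

*The operator $\mathcal M_T^+$.* Take finitely many balls $B_j$ such that $\|T_{B_j}\vec f\|_{L^\infty(B_j)}>t$ and the balls $\widehat B_j$ are disjoint. By Lemma 2.1(a), it suffices to show that
$$v:=\sum_j|\widehat B_j|\lesssim(C_T/t)^r.$$

For a ball $R$ put $R^+=R[K^3|R|]$. Then $|R^+|\le K^5|R|$ and $a_{R^+}(\vec f)\ge K^{-5/r}a_R(\vec f)$. Since $|\widehat B_j|\le K^3\rho(B_j)$, we have
$$R\text{ escapes from }B_j\quad\Longrightarrow\quad\widehat B_j\subset R^+.\tag{4.1}$$

Let $\lambda=(2K^6/v)^{1/r}$. Discard $j$ if some ball escaping from $B_j$ has $a_R(\vec f)>\lambda$. By (4.1) and Lemma 2.1(b), the discarded $\widehat B_j$ have total measure at most $K^6\lambda^{-r}=v/2$. Let $J$ be the set of remaining indices.

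For $j\in J$, choose a set $G_j\subset B_j$ of positive measure on which $T_{B_j}\vec f>t$. Put
$$g_j=K^{-5}\frac{|\widehat B_j|}{|G_j|}1_{G_j}.$$
Then $\|g_I\|_1\le v$ for all $I\subset J$. Every ball $R$ occurring in Lemma 4.2 has $a_R(\vec f)\le\lambda$. By (4.1) and disjointness, it also satisfies
$$\int_Rg_I\le K^{-5}\sum_{j\in I:\ B_j\cap R\ne\emptyset}|\widehat B_j|\le K^{-5}|R^+|\le|R|.$$
Lemmas 4.2 and 4.1 now give
$$\frac{tv}{2K^5}\le\sum_{j\in J}\int T_{B_j}\vec f\ g_j\lesssim C_T\lambda v.$$
This is the required bound on $v$. ∎

## 5. Proofs of Theorems A and B

### Two preliminary observations

The first is the Auerbach reduction of [LL], a variant of the convex body method of [NPTV].

Fix $V$ and a node $A$. The space $\{h1_{U_A}:h\in V_i\}$, with norm $\langle\cdot\rangle_{U_A,r_i}$, has an Auerbach basis. This is a basis of unit vectors in which every coordinate of a vector is bounded by its norm. Let $\mathcal E_A$ be the set of at most $n^m$ tuples formed from these bases. Each $\vec e\in\mathcal E_A$ has $\|\vec e\|=|U_A|^{1/r}$. For $\Phi=|T|$, $T_B$ or $\mathcal M_T^+$, sublinearity gives
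$$\Phi(\vec h1_{U_A})\le a_{U_A}(\vec h)\sum_{\vec e\in\mathcal E_A}\Phi(\vec e),\qquad\vec h\in V.\tag{5.1}$$

For the second observation, let $T$ be of weak type and let $(A_j)$ be a sequence from (S3). Write $U_j=U_{A_j}$, so that $U_j$ increases to $X$. Then, almost everywhere,
$$|T\vec h-T(\vec h1_{U_k})|\le\sum_{j>k}|T(\vec h1_{U_j})-T(\vec h1_{U_{j-1}})|.\tag{5.2}$$
For a finite sequence this is the triangle inequality. For an infinite sequence, weak type gives $T_{B_{A_j}}\vec h\to0$ in measure, hence a.e. along a subsequence, and (5.2) follows. One subsequence serves all $\vec h\in V$, since it suffices to treat the tuples formed from fixed bases of the $V_i$.

There are only countably many nodes, and each sequence $(A_j)$ is determined by $A_0$. Also, an a.e. inequality between continuous functions of $\vec h\in V$ can be tested on a countable dense set. The exceptional null sets below can therefore be taken independent of $\vec h$ and of the sequence.

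### Proof of Theorem A

The implications (iv)⇒(ii)⇒(iii) are immediate, and Proposition 4.3 gives (iii)⇒(i). We prove (i)⇒(ii) and (iii)⇒(iv) together. Let $\mathcal V=\{\vec f\}$ in the first case and $\mathcal V=V$ in the second.

For each node $A$ there is a measurable set $F_A$ with $|F_A|\le\varepsilon_0|U_A|$ such that
$$|T(\vec h1_{U_A})|+\mathcal M_T(\vec h1_{U_A})\le C'a_{U_A}(\vec h)\quad\text{on }X\setminus F_A,\ \text{ for all }\vec h\in\mathcal V.\tag{5.3}$$
In the first case this follows from (i), because $\|\vec f1_{U_A}\|=|U_A|^{1/r}a_{U_A}(\vec f)$. In the second it follows from (5.1) and Proposition 4.3, applied to each $\vec e\in\mathcal E_A$. In both cases $C'$ is bounded by a multiple of the constant in the hypothesis.

Apply Lemma 3.1 to these sets. For $A'\in\operatorname{ch}(A)$ we claim that
$$|T(\vec h1_{U_A})-T(\vec h1_{U_{A'}})|\le C'a_{U_A}(\vec h)\quad\text{a.e. on }B_{A'}.\tag{5.4}$$
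This is trivial if $U_{A'}=X$. Otherwise, (S2) shows that $\widehat{B_{A'}}$ contains a point outside $F_A$. Evaluating (5.3) at that point gives (5.4), since $B_{A'}^*=U_{A'}\subset U_A$.

Take $x$ and $(A_j)$ as in (S3). By (5.2) and (5.4),
$$|T\vec h-T(\vec h1_{U_k})|\le C'\sum_{j>k}a_{U_j}(\vec h)\quad\text{a.e. on }B_{A_k}.\tag{5.5}$$
Since $x\in B_{A_0}\setminus F_{A_0}$, combining (5.3) with (5.5) for $k=0$ gives, for a.e. $x$,
$$|T\vec h(x)|\le C'\sum_{j\ge0}a_{U_j}(\vec h).$$

Now let $B$ be a ball with $x\in\widehat B$. By (S3), choose $k$ with $\widehat B\subset B_{A_k}$ and $\widehat B\not\subset F_{A_k}$. Then $B^*\subset U_k$, and (5.3) gives
$$\|T(\vec h1_{U_k})-T(\vec h1_{B^*})\|_{L^\infty(B)}\le C'a_{U_k}(\vec h).$$
Adding (5.5) and taking the supremum over $B$, we get $\mathcal M_T\vec h(x)\le C'\sum_{j\ge0}a_{U_j}(\vec h)$.

Every $U_j$ contains $x$. Therefore
$$|T\vec h(x)|+\mathcal M_T\vec h(x)\le2C'\sum_{A\in\mathcal T}a_{U_A}(\vec h)1_{U_A}(x).$$
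The remark after Lemma 3.1 completes the proof. ∎

### Proof of Theorem B

The pointwise bound implies the form bound by Hölder's inequality.

For the converse, put $\lambda=(n^mK/\varepsilon_0)^{1/r}\ge1$. By Lemma 2.1(b), there is a measurable set $F_A$ with $|F_A|\le\varepsilon_0|U_A|$ that contains every ball $R$ with $a_R(\vec e)>\lambda$ for some $\vec e\in\mathcal E_A$. Apply Lemma 3.1. Neither these sets nor the resulting family depend on $T$.

For $A\in\mathcal T$, define the function
$$\tilde u_A=\sum_{\vec e\in\mathcal E_A}\Big(1_{B_A\setminus F_A}|T\vec e|+\sum_{A'\in\operatorname{ch}(A)}1_{B_{A'}}T_{B_{A'}}\vec e\Big),$$
which is supported in $U_A$. By Proposition 4.3, $T$ is of weak type, so (5.2) applies. Together with (S3) and (5.1), it gives, for a.e. $x$ and all $\vec h\in V$,
$$|T\vec h(x)|\le|T(\vec h1_{U_0})(x)|+\sum_{j\ge1}T_{B_{A_{j-1}}}(\vec h1_{U_j})(x)\le\sum_{A\in\mathcal T}a_{U_A}(\vec h)\,\tilde u_A(x).$$

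It remains to show that $\langle\tilde u_A\rangle_{U_A,s'}\lesssim C_T$. Put $v=|U_A|$, fix $\vec e\in\mathcal E_A$, and let $g\ge0$ satisfy $\|g\|_s\le v^{1/s}$.

For the first term of $\tilde u_A$, apply the form bound with $g1_{B_A\setminus F_A}$. Only balls not contained in $F_A$ contribute, and these have $a_R(\vec e)\le\lambda$. Lemma 4.1 bounds the integral by a multiple of $C_T\lambda v$.

For the second term, take a finite subfamily of one class from (S4). Apply Lemma 4.2 to the balls $B_{A'}$ and the functions $g1_{B_{A'}}$, so that $g_I\le g$. Each contributing ball escapes from some $B_{A'}$. By (S2) it is not contained in $F_A$, so $a_R(\vec e)\le\lambda$. Lemma 4.1 again gives a multiple of $C_T\lambda v$. Now exhaust the class by finite subfamilies and sum over the classes.

Thus $\int\tilde u_Ag\lesssim C_Tv$, and duality gives the claim. To obtain $u_R$, add the boundedly many $\tilde u_A$ with $U_A=R$ and normalize. ∎

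## 6. Proof of Corollary C

For the commutator bounds, apply Theorem A(iv) or Theorem B with
$$V_i=\operatorname{span}\{b_i^kf_i:0\le k\le\alpha_i\}.$$
At the point $x$, take $h_i=(b_i(x)-b_i)^{\alpha_i}f_i\in V_i$.

It remains to deduce (i) from weak type, (T1) and (T2). We use a Cotlar-type argument, as in [K1] and [CIRXY, Theorem 4.1]. Scale $T$ so that the three constants are at most $1$. We may assume $\|\vec f\|>0$.

Given $v>0$, put $t_i=\|f_i\|_{r_i}v^{-1/r_i}$ and $t=\prod t_i=\|\vec f\|v^{-1/r}$. Choose a measurable set $F$, with $|F|\le(1+mK)v$, that contains $\{|T\vec f|>t\}$ and every ball $R$ with $\langle f_i\rangle_{R,r_i}>t_i$ for some $i$.

Suppose that a ball $R$ has $|R\cap F|\le|R|/2$. Then $\langle f_i\rangle_{R',r_i}\le t_i$ for every ball $R'\supset R$ and every $i$. By weak type,
$$|\{|T(\vec f1_{R^*})|>(4K)^{1/r}t\}|\le|R|/4.$$
So $|T\vec f-T(\vec f1_{R^*})|\le(1+(4K)^{1/r})t$ on a subset of $R$ of positive measure. By (T2),
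$$\|T\vec f-T(\vec f1_{R^*})\|_{L^\infty(R)}\le(2+(4K)^{1/r})t.\tag{6.1}$$

Let $B$ be a ball with $B^*\ne X$. We find a ball $R\supset B$ with
$$|\widehat B|\le K^5|R|,\qquad\|T(\vec f1_{R^*})-T(\vec f1_{B^*})\|_{L^\infty(B)}\le a_{R^*}(\vec f).\tag{6.2}$$
If $\rho(B)\le K^2|B|$, take $R=B$. Otherwise $B^{**}$ is too small to escape from $B$, so $B^{**}=B^*$. Then (T1) with $B_0=B^*$ gives a ball $R\supsetneq B^*$ satisfying the second inequality. This ball escapes from $B$, which gives the first.

By (6.1) and (6.2), if $\|T\vec f-T(\vec f1_{B^*})\|_{L^\infty(B)}>(3+(4K)^{1/r})t$, then $|R\cap F|>|R|/2$. In that case $\widehat B$ lies in the ball $R[K^5|R|]$, in which $F$ has density greater than $(2K^7)^{-1}$. Lemma 2.1(b) gives
$$\big|\{\mathcal M_T\vec f>(3+(4K)^{1/r})t\}\big|\le2K^8(1+mK)v.$$
Since $v$ is arbitrary, (i) follows.

This argument does not use sublinearity. For the signed real sublinear operators allowed in [CIRXY], apply Theorem A to $|T|$, using $\mathcal M_{|T|}\le\mathcal M_T$. ∎

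## 7. Proof of Corollary D

It suffices to bound $\mathcal A_{\mathcal S}$ for a finite $\eta$-sparse family $\mathcal S$. We follow the calculation in [LN] and [CIRXY], but normalize weighted averages by the hull. This device comes from non-doubling analysis [NTV].

For a weight $\sigma$ that is integrable on balls, put
$$\widetilde M_\sigma u=\max_{R\in\mathcal S}\ \frac{1_R}{\sigma(R^*)}\int_R|u|\sigma.$$
Among the balls where the normalized average exceeds $t$, select disjoint ones greedily in order of decreasing $\mu$-measure. Their hulls cover the level set, so
$$\sigma\{\widetilde M_\sigma u>t\}\le t^{-1}\|u\|_{L^1(\sigma)}.$$
The operator is also a contraction on $L^\infty$. By interpolation it is bounded on $L^q(\sigma)$ for every $q>1$, with a constant depending only on $q$.

For $1\le i\le m$ put $q_i=p_i/r_i$ and
$$\beta_i(R)=\Big(\frac1{\sigma_i(R^*)}\int_R|f_i|^{r_i}\Big)^{1/r_i}\sigma_i(E_R)^{1/p_i}.$$
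Apply the maximal inequality in $L^{q_i}(\sigma_i)$ to $|f_i|^{r_i}/\sigma_i$. Since $\sigma_i^{1-q_i}=w_i$, it gives $\|\beta_i\|_{\ell^{p_i}(\mathcal S)}\lesssim\|f_i\|_{L^{p_i}(w_i)}$. By Hölder's inequality,
$$\Big\|\prod_{i=1}^m\beta_i\Big\|_{\ell^p(\mathcal S)}\lesssim\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.\tag{7.1}$$

Set $\sigma_0=w$, $\theta_0=1/p$, and $\theta_i=1/r_i-1/p_i$ for $i\ge1$. Then $\sum_{i=0}^m\theta_i=1/r$ and $\prod_{i=0}^m\sigma_i^{\theta_i}=1$. Hölder's inequality and the definition of $[\vec w]$ give
$$|E_R|^{1/r}\le\prod_{i=0}^m\sigma_i(E_R)^{\theta_i},\qquad\prod_{i=0}^m\sigma_i(R^*)^{\theta_i}\le[\vec w]\,|R^*|^{1/r}.$$
Hence the ratios $\Delta_i=\sigma_i(R^*)/\sigma_i(E_R)\ge1$ satisfy $\prod_{i=0}^m\Delta_i^{\theta_i}\lesssim[\vec w]$. The second inequality also gives
$$a_R(\vec f)\,w(R^*)^{1/p}\lesssim[\vec w]\prod_{i=1}^m\beta_i(R)\Delta_i^{1/p_i}.$$
Let $\nu=\max\{p,q_1',\dots,q_m'\}$. Since $1/p_i=\theta_i(q_i'-1)\le\theta_i(\nu-1)$, we obtain
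$$a_R(\vec f)\,w(R^*)^{1/p}\Delta_0^{(\nu-1)/p}\lesssim[\vec w]^\nu\prod_{i=1}^m\beta_i(R).\tag{7.2}$$

If $p\le1$, then $\|\mathcal A_{\mathcal S}\vec f\|_{L^p(w)}^p\le\sum_Ra_R(\vec f)^pw(R)$. The result follows from (7.1) and (7.2).

If $p>1$, take $g\ge0$ with $\|g\|_{L^{p'}(w)}=1$, and put
$$\beta_0(R)=\frac{w(E_R)^{1/p'}}{w(R^*)}\int_Rgw.$$
The maximal inequality gives $\|\beta_0\|_{\ell^{p'}(\mathcal S)}\lesssim1$. Moreover,
$$\int(\mathcal A_{\mathcal S}\vec f)\,gw=\sum_Ra_R(\vec f)\,w(R^*)^{1/p}\Delta_0^{1/p'}\beta_0(R).$$
Since $1/p'\le(\nu-1)/p$, the result follows from (7.2), Hölder's inequality and (7.1). ∎

## 8. Proof of Corollary E

*Upper bound.* We use [CCDO, Theorem A]. For $1<r<\infty$ and $f_1,f_2\in L^2$, it states that
$$|\langle T_\Omega f_1,f_2\rangle|\le C_d\,r'\|\Omega\|_\infty\sup_{\mathcal S}\sum_{Q\in\mathcal S}|Q|\langle f_1\rangle_{Q,1}\langle f_2\rangle_{Q,r},$$
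with a dimensional sparseness constant. Applied to the transpose of $T_\Omega$, this is condition (iii) on $\mathscr X_1=L_c^\infty$. Theorem A gives the stated bound. Its constants stay bounded for $m=1$ and $1\le r\le2$, since one can take $\tau=1/3$ in Lemma 4.1.

*Lower bound.* Let $N\ge2$, $Y=\{1,\dots,N\}^d$ and $Z=Y+\frac12e_1$. Put $\varepsilon=c_dN^{-d}$, with $c_d>0$ small. Let $Q_y$ be the closed cube of side $\varepsilon$ centred at $y$, and define
$$f_N=\varepsilon^{-d}\sum_{y\in Y}1_{Q_y},\qquad g_N=\varepsilon^{-d}\sum_{z\in Z}1_{Q_z}.$$

A cube $Q$ that meets both supports has side at least $1/4$. It therefore meets at most $C_d|Q|$ of the small cubes, and so
$$\langle f_N\rangle_{Q,r}\le C_d\,\varepsilon^{-d/r'},\qquad\langle g_N\rangle_{Q,1}\le C_d.$$
Also $\|f_N\|_r=\varepsilon^{-d/r'}N^{d/r}$ and $\|g_N\|_1=N^d$. By Lemma 4.1, for $1\le r\le2$ and every $\eta$-sparse family,
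$$\sum_{Q\in\mathcal S}|Q|\langle f_N\rangle_{Q,r}\langle g_N\rangle_{Q,1}\le C_{d,\eta}\,\varepsilon^{-d/r'}N^d.\tag{8.1}$$

Let $\Gamma\subset S^{d-1}$ be the compact set of directions of the vectors $z'-y'$, with $z'\in\operatorname{supp}g_N$ and $y'\in\operatorname{supp}f_N$. There are at most $(2N)^d$ differences of centres, each of length at least $1/2$. Thus $\Gamma$ has normalized surface measure at most $C_dN^d\varepsilon^{d-1}$, which is at most $1/4$ if $c_d$ is small.

Choose a continuous function $0\le\chi\le1$ on the sphere, equal to $1$ on $\Gamma$ and with mean at most $1/2$. Let $\Omega_N$ be $\chi$ minus its mean. Then $\|\Omega_N\|_\infty\le1$ and $\Omega_N\ge1/2$ on $\Gamma$. Hence
$$\langle T_{\Omega_N}f_N,g_N\rangle\ge c\sum_{z\in Z,\ y\in Y}|z-y|^{-d}\ge c'N^d\log N,\tag{8.2}$$
where $c,c'>0$ depend only on $d$.

For $r>1$ take $N=\lceil e^{r'}\rceil$. Then $\varepsilon^{-d/r'}\le C_d$. By (8.1) and (8.2), the form constant of $T_{\Omega_N}$, and hence its pointwise constant, is at least $c_{d,\eta}\,r'$.

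For $r=1$, consider the functionals $\Omega\mapsto N^{-d}\langle T_\Omega f_N,g_N\rangle$ on the Banach space of continuous mean-zero functions on the sphere. Each is bounded, because the two supports are separated. By (8.2), their norms tend to infinity. The uniform boundedness principle gives one $\Omega$ on which they are unbounded.

By (8.1), this $T_\Omega$ has no $(1,1)$ form bound for any $\eta$. Seeger [S] proved that $T_\Omega$ is of weak type $(1,1)$ for every mean-zero $\Omega\in L\log L(S^{d-1})$. Theorem A therefore shows that $\mathcal M_{T_\Omega}$ is not of weak type $(1,1)$. ∎
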